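\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\p}{\mf p}
\newcommand{\q}{\mf q}
\newcommand{\os}{\mf o}
\newcommand{\nn}{\mf n}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\X}{\mathcal X}
\newcommand{\Psip}{\Psi_{\p}}

\begin{document}

\title[$2$-regular lattices over totally real fields]{$2$-regular lattices of a given rank $m\ge5$ exist \\ over only finitely many totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

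\begin{abstract}
We prove that a positive definite quadratic lattice of rank $m\ge5$ over a totally real number field of discriminant $\Delta\ge\exp(Cm^3)$ fails to represent at least $\Delta^{1/25}$ binary lattices that it represents locally. Thus, for each $m\ge5$, only finitely many totally real fields of all degrees admit an $n$-regular lattice of rank $m$ with $n\ge2$. In particular, only finitely many admit a $2$-universal lattice of a given rank, which was known under the generalized Riemann hypothesis or Artin's conjecture.
\end{abstract}

\keywords{$n$-regular quadratic lattice, $n$-universal quadratic lattice, totally real number field, Watson transformation, relative class number}
\subjclass[2020]{11E08, 11E12, 11E41, 11R29, 11R42, 11R80}

\maketitle

\section{Introduction}\label{sec:intro}

A positive definite quadratic lattice of rank $m\ge n$ over the ring of integers of a totally real number field is {\it $n$-regular} if it represents each positive definite lattice of rank $n$ that it represents over all the completions. There are two basic sources of examples: lattices that are alone in their genus, and {\it $n$-universal} lattices, i.e., integral lattices that represent all positive definite integral lattices of rank $n$.

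Over $\Z$, the subject goes back to Watson's theorem \cite{Wa1} that the $1$-regular ternary lattices form finitely many similarity classes. Earnest \cite{Ea} began the study of $n\ge2$ by proving the same for $2$-regular quaternary lattices, and Chan--Oh \cite{CO} did so for $n$-regular lattices of rank $n+3$ with $n\ge2$. Oh \cite{Oh} then showed that for large $n$, regularity over $\Z$ essentially forces universality.

It is natural to ask also over which fields such lattices exist. Pfeuffer \cite{Pf} proved that only finitely many totally real fields carry a positive definite one-class genus of rank at least $3$. This covers $n$-regular lattices of rank $n+1\ge3$, which have class number one by results of Kitaoka and Meyer (see \cite[Section 1]{He}). For $n=1$, Kala--Kominers--Oller--Yatsyna \cite{KKOY} recently proved Kitaoka's conjecture that universal classical ternary forms exist over only finitely many fields, and Kala--Park \cite{KP} obtained density and finiteness results for $1$-regular lattices of higher ranks over real quadratic fields. However, finiteness cannot hold in all ranks when $n=1$, for Kim \cite{Kim} found universal lattices of rank $8$ over infinitely many real quadratic fields.

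For $n\ge2$, the closest results are due to Park--Visser--Yatsyna--Yoon \cite[Theorems 1.2 and 1.3]{PVYY}. They showed that if $n\ge3$, then only finitely many totally real fields admit a classical $n$-universal lattice of a given rank. For $n=2$, they proved this among fields of bounded degree and among fields with a normal tower over $\mathbb Q$, but in general only under the generalized Riemann hypothesis or Artin's holomorphy conjecture.

Our aim is to prove this finiteness for every $n\ge2$, without any hypothesis, and for all $n$-regular lattices in place of the $n$-universal ones. We will deduce it from the following lower bound for the number of failures of the local--global principle.

\begin{thm}\label{thm:main}
There is an effectively computable absolute constant $C$ with the following property. Let $L$ be a positive definite lattice of rank $m\ge5$ over a totally real number field of discriminant $\Delta\ge\exp(Cm^3)$. Then there are at least $\Delta^{1/25}$ isometry classes of positive definite binary lattices that are represented by $L$ locally, but not globally.
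\end{thm}

Note that nothing is assumed about the degree of the field or about the local structure of $L$. As $n$-regular lattices with $n\ge2$ are $2$-regular, we get the finiteness theorem.

\begin{thm}\label{thm:finite}
Let $m\ge5$. If a totally real number field of discriminant $\Delta$ admits a positive definite $n$-regular lattice of rank $m$ for some $n$ with $2\le n\le m$, then $\Delta<\exp(Cm^3)$. In particular, there are only finitely many such fields.
\end{thm}

Together with Pfeuffer's theorem, this gives finiteness for all pairs $2\le n<m$ except for $(n,m)=(2,4)$, which our method does not reach. For universal lattices there is no exception, and so we remove the hypotheses from \cite[Theorem 1.3]{PVYY}.

\begin{thm}\label{thm:universal}
For every $m$, only finitely many totally real number fields admit a $2$-universal lattice of rank at most $m$, classical or not, and their discriminants are effectively bounded.
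\end{thm}

The method of \cite{PVYY} is to count unimodular lattices, each of which has to split off a universal lattice. A regular lattice need not represent any modular binary lattice, even locally. In the case $n=1$, Kala--Park \cite{KP} removed all local conditions by Watson transformations. For $n=2$, these transformations stop as soon as each localization is split by a hyperbolic plane (Proposition \ref{prop:watson}), and they leave its complement arbitrary. Our main step is to construct binary lattices $N$ adapted to such an $L$: for each representation of $N$ by $L$, the involution that is $-1$ on the image of $N$ and $1$ on its complement preserves a lattice from a list fixed in advance (Proposition \ref{prop:local}). The list may be exponentially long in the number of bad primes, but we will have equally many determinants for $N$ to choose from. A finite linear group has few conjugacy classes of such involutions, while the lattices $N$ are counted by class numbers of CM fields.

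Lower bounds for these class numbers in unbounded degree are obstructed by exceptional zeros, and this is the source of the hypotheses in \cite{PVYY}. We will not exclude such zeros. Instead, we will use the Deuring--Heilbronn phenomenon to show that a harmful zero produces primes of small norm, with which we can pass to another CM field.

\section{Preliminaries}\label{sec:notation}

Unless we say otherwise, all constants implied by $\ll$, $\gg$, and $O(\cdot)$ are absolute and effectively computable, and the same applies to the words ``sufficiently large''.

\subsection*{Number fields}

Let $F\ne\mathbb Q$ be a totally real number field with degree $d$, discriminant $\Delta$, and ring of integers $\os$. By Minkowski's bound, $d\ll\log\Delta$. {\it Primes} are always finite, and $\Nm\mf a$ is the absolute norm of an ideal $\mf a$. For a prime $\p$, the symbols $F_\p$, $\os_\p$, and $\ord_\p$ have their usual meaning, and $(\cdot,\cdot)_\p$ is the Hilbert symbol.

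Let $F^+$ be the group of totally positive elements. For $\gamma\in F^+/F^{\times2}$ we put
\[
K_\gamma:=F(\sqrt{-\gamma})\qquad\text{and}\qquad T(\gamma):=\{\p\mid\ord_\p\gamma\text{ is odd}\}.
\]
We call $\gamma$ {\it ramified} if some prime of $F$ ramifies in $K_\gamma$. The relative discriminant of $K_\gamma/F$ is divisible by $\prod_{\p\in T(\gamma)}\p$ and divides $4\prod_{\p\in T(\gamma)}\p$. For a finite set $S$ of primes, let $G(S)$ be the group of all $\gamma\in F^+/F^{\times2}$ with $T(\gamma)\subset S$.

\begin{lem}\label{lem:selmer}
Let $S$ be a finite set of primes of $F$. Then:
\begin{itemize}
\item[(1)] $G(S)$ is finite and $\#G(S)\ge2^{\#S}$.
\item[(2)] At most $\#G(\emptyset)/2$ classes $\gamma\in F^+/F^{\times2}$ are not ramified.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $U_S$ be the group of totally positive $S$-units, which is free of rank $d-1+\#S$, and let $C_S$ be the narrow class group modulo the classes of the primes in $S$. Let $\widetilde G$ be the preimage of $G(S)$ in $F^+/(F^+)^2$. If we write $\gamma\os=\mf a^2$ up to primes in $S$, then $\gamma\mapsto[\mf a]$ gives an exact sequence
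\[
1\to U_S/U_S^2\to\widetilde G\to C_S[2]\to1.
\]
As $F^{\times2}/(F^+)^2$ has order $2^{d-1}$, we obtain $\#G(S)=2^{\#S}\cdot\#C_S[2]$.

(2) By class field theory, the classes $\alpha\in F^\times/F^{\times2}$ such that no prime ramifies in $F(\sqrt\alpha)$ form a group of order $\#C_\emptyset[2]=\#G(\emptyset)$. Its totally negative elements, if there are any, form a nontrivial coset of a subgroup.
\end{proof}

\subsection*{Quadratic lattices}

We refer to \cite{O} for the basic theory. Quadratic spaces $(V,Q)$ are nondegenerate, and we use the bilinear form
\[
b(x,y):=Q(x+y)-Q(x)-Q(y).
\]
No integrality condition is imposed on lattices. The {\it norm} $\nn(L)$ of a lattice $L$ over $\os$ or $\os_\p$ is the fractional ideal generated by $Q(L)$; it contains $b(L,L)$. We write $\qf{\alpha,\beta}$ for the binary space or free lattice with the form $\alpha x^2+\beta y^2$. A {\it representation} $N\to L$ is a linear map that preserves $Q$. For a positive definite $\os$-lattice $L$, we denote by $E(L)$ the set of isometry classes of positive definite binary $\os$-lattices $N$ such that $L_\p$ represents $N_\p$ for all $\p$, but $L$ does not represent $N$.

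If $Q(v)\ne0$, then $\tau_v(x):=x-b(x,v)Q(v)^{-1}v$ is the reflection in $v$. It lies in the isometry group $O(L)$ whenever $v\in L$ and $Q(v)$ generates $\nn(L)$. For a nondegenerate plane $U\subset V$, let $\iota_U$ be the involution that acts as $-1$ on $U$ and as $1$ on $U^\perp$. Thus $\iota_U=\tau_v\tau_u$ for every orthogonal basis $v,u$ of $U$.

A {\it hyperbolic plane of norm $\p^h$} is an $\os_\p$-lattice with a basis $e,f$ such that $Q(xe+yf)=axy$, where $\ord_\p a=h$. It represents every element of $\p^h$. By Hensel's lemma, two vectors $v,w$ span such a plane if
\begin{equation}\label{eq:hensel}
\ord_\p b(v,w)=h,\qquad Q(v)\in\p^{h+1},\qquad Q(w)\in\p^h.
\end{equation}

\subsection*{Binary spaces and involutions}

We identify the space $W=\qf{a,a\gamma}$ over $F$ with the field $K=K_\gamma$ equipped with the form $Q(x)=ax\bar x$. Every isometry of $W$ or of $W_\p$ has the form $x\mapsto\varepsilon x$ or $x\mapsto\varepsilon\bar x$ with $\varepsilon\bar\varepsilon=1$. In particular, if $X$ and $X'$ are isometric lattices on $W$, then so are their spans $\os_KX$ and $\os_KX'$ over the ring of integers $\os_K$ of $K$.

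\begin{lem}\label{lem:span}
Let $X$ be an $\os_\p$-lattice on $W_\p$ and let $u\in X$ be such that $Q(u)$ generates $\nn(X)$. Then $\os_KX=(\os_K)_\p u$.
\end{lem}

\begin{proof}
Every $x\in X$ equals $\lambda u$ for some $\lambda\in K\otimes F_\p$. The norm $Q(x)/Q(u)$ and the trace $b(x,u)/Q(u)$ of $\lambda$ lie in $\os_\p$, and so $\lambda$ is integral.
\end{proof}

\begin{lem}\label{lem:inv}
A finite subgroup $\Gamma$ of $\mathrm{GL}_m(\mathbb C)$ has at most $m^4$ conjugacy classes of involutions whose $(-1)$-eigenspace has dimension $2$.
\end{lem}

\begin{proof}
By Sylow's theorem, we may assume that $\Gamma$ is a $2$-group. Then it consists of monomial matrices in a suitable basis. The permutation underlying one of our involutions $g$ is a product of $r\le2$ disjoint transpositions, and the diagonal entries of $g$ at its fixed points equal $1$, except for $2-r$ entries that equal $-1$. Let us call the permutation, together with the positions of these entries, the {\it shape} of $g$. There are $\binom m2(m-1)+3\binom m4\le m^4/4$ shapes.

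Let $A\subset\Gamma$ be the group of diagonal matrices that have the form $\mathrm{diag}(\lambda,\lambda^{-1})$ on each pair transposed by $g$ and have entries $1$ elsewhere. All involutions in $\Gamma$ of the same shape as $g$ lie in $gA$, and $a^{-1}ga=ga^2$ for $a\in A$. Hence they fall into at most $[A:A^2]\le4$ conjugacy classes.
\end{proof}

\section{Class numbers of CM extensions}\label{sec:class}

In this section we will collect the analytic input. Let $K=K_\gamma$, let $\chi$ be the quadratic character of $K/F$, and let $\mf f$ be its conductor. We put $D=D(K):=\Delta\cdot\Nm\mf f$, so that the absolute value of the discriminant of $K$ is $\Delta_K=\Delta D\le D^2$. We will need the following known results, in which $E\ne\mathbb Q$ is any number field.

\begin{itemize}
\item[(S)] Stark \cite[Lemmas 3 and 4]{St}: The function $\zeta_E$ has at most one zero $\beta$, counted with multiplicity, in the interval $[1-(4\log\Delta_E)^{-1},1)$. Its residue $\kappa_E$ at $1$ satisfies $\kappa_E\gg1-\beta$ if this zero exists, and $\kappa_E\gg(\log\Delta_E)^{-1}$ otherwise.
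\item[(DH)] Lagarias--Montgomery--Odlyzko \cite[Theorem 5.1]{LMO}: There are effective absolute constants $c_1,c_2>0$ such that if $\zeta_E$ has a real zero $\beta>0$, then each of its other zeros $\sigma+it$ satisfies
\[
1-\sigma\ge\frac{c_2}{\mathcal L_t}\log\frac{c_1}{(1-\beta)\mathcal L_t},\qquad\text{where }\mathcal L_t:=\log\Delta_E+[E:\mathbb Q]\log(|t|+2).
\]
\item[(P)] Odlyzko--Serre--Poitou \cite{Po} (see also \cite[Proposition 3.1]{TV} and its proof): For every $Y$ there is an effective constant $c(Y)$ such that every totally real field $F$ satisfies
\[
\log\Delta\ge4.1\,d+3.99\sum_{\Nm\p\le Y}\sum_{j=1}^3\frac{\log\Nm\p}{\Nm\p^j+1}-c(Y).
\]
This is the unconditional explicit formula with the test function $e^{-yx^2}/\cosh(x/2)$ for a small $y>0$. As $y\to0$, the two coefficients tend to $\log(60.8\ldots)=4.108\ldots$ and to $4$.
\end{itemize}

Let $\delta(K)$ be the minimum of $(4\log\Delta_K)^{-1}$ and of the numbers $1-\beta$, where $\beta$ runs over the real zeros of $L(s,\chi)$. Let $h^1(K)$ be the order of the group
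\[
\mathcal C(K):=\{\text{fractional ideals }\mf c\text{ of }K\mid\mf c\bar{\mf c}=\os_K\}\,/\,\{\varepsilon\os_K\mid\varepsilon\bar\varepsilon=1\}.
\]
The next bound is a variant of the estimates for relative class numbers due to Stark \cite{St}, Odlyzko \cite{Od}, and Hoffstein \cite{Ho}.

\begin{prop}\label{prop:class}
We have $h^1(K)\gg\delta(K)D^{1/20}$.
\end{prop}

\begin{proof}
Let $s$ be the number of primes dividing $\mf f$, let $U$ and $U_K$ be the unit groups of $F$ and $K$, and put $U':=U\cap N_{K/F}K^\times$. The natural map from $\mathcal C(K)$ to the class group of $K$ has kernel $U'/N_{K/F}U_K$, and its image consists of the classes of the ideals $\mf b/\bar{\mf b}$. By Chevalley's formula \cite[Ch. 13, Lemma 4.1]{La}, exactly $h_F2^{s+d-1}/[U:U']$ ideal classes of $K$ are fixed by conjugation. The roots of unity and $U$ generate a subgroup of index at most $2$ in $U_K$, so $[U:N_{K/F}U_K]\ge2^{d-1}$. Together with the analytic class number formula (see \cite[Ch. 4]{Was}), this gives
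\begin{equation}\label{eq:h1}
h^1(K)=\frac{h_K}{h_F}\cdot\frac{[U:N_{K/F}U_K]}{2^{s+d-1}}\ge2^{-s}\frac{h_K}{h_F}\ge2^{-s}(2\pi)^{-d}D^{1/2}L(1,\chi).
\end{equation}

Put $\sigma:=1.002$ and $\xi(z):=z(z-1)\Delta^{z/2}\big(\pi^{-z/2}\Gamma(z/2)\big)^d\zeta_F(z)$. Then $\xi(1)=\Delta^{1/2}\kappa_F$ and $\xi(\sigma)\le\Delta^{\sigma/2}\zeta_F(\sigma)$. By Hadamard's factorization, $\xi(1)/\xi(\sigma)=\prod_\rho|1-\rho|/|\sigma-\rho|$, where $\rho$ runs over the zeros of $\xi$, and every factor is at most $1$. Hence $\kappa_F\le\Delta^{0.001}\zeta_F(\sigma)$, and even $\kappa_F\ll(1-\beta)\Delta^{0.001}\zeta_F(\sigma)$ if $\beta\in(0,1)$ is a zero of $\zeta_F$. We now apply (S) to $K$, and use the second bound if the zero from (S) exists and is a zero of $\zeta_F$. In all cases,
\[
L(1,\chi)=\kappa_K/\kappa_F\gg\delta(K)\Delta^{-0.001}\zeta_F(\sigma)^{-1}.
\]
By \eqref{eq:h1}, it remains to show that
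\begin{equation}\label{eq:goal}
0.449\log\Delta\ge d\log(2\pi)+\log\zeta_F(\sigma)+(s\log2-0.45\log\Nm\mf f)-O(1).
\end{equation}

Fix an absolute $Y\ge3$ such that $2\sum_{j>Y}j^{-\sigma}\le0.001$. As at most $d$ primes have any given norm,
\[
\log\zeta_F(\sigma)\le0.001\,d+\sum_{\Nm\p\le Y}\log\frac{\Nm\p}{\Nm\p-1}.
\]
If a dyadic prime divides $\mf f$, then so does its square. Therefore the contribution of a prime of norm $q$ to the bracket in \eqref{eq:goal} is at most $0.07$ for $q=2$, at most $0.2$ for $q=3$, and at most $0$ for $q\ge4$. Now \eqref{eq:goal} follows from (P). Indeed, $0.449\cdot4.1>\log(2\pi)+0.001$, and the numbers $w(q):=0.449\cdot3.99\sum_{j=1}^3(\log q)/(q^j+1)$ satisfy
\[
w(2)>0.79>\log2+0.07,\qquad w(3)>0.75>\log\tfrac32+0.2,\qquad w(q)>\tfrac2{q+1}>\log\tfrac q{q-1}\quad(q\ge4).\qedhere
\]
\end{proof}

We say that $K$ is {\it good} if $\delta(K)\ge D^{-1/200}$. By Proposition \ref{prop:class},
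\begin{equation}\label{eq:good}
h^1(K)\gg D^{9/200}\qquad\text{if $K$ is good}.
\end{equation}
Fields that are not good are isolated, by Landau's classical argument.

\begin{lem}\label{lem:landau}
If $K=K_\gamma$ and $K'=K_{\gamma'}$ are distinct, then $\max(\delta(K),\delta(K'))\ge\big(8\log(D(K)D(K'))\big)^{-1}$.
\end{lem}

\begin{proof}
We have $\zeta_{KK'}(s)=\zeta_F(s)L(s,\chi)L(s,\chi')L(s,\chi\chi')$, and $\Delta_{KK'}\le(D(K)D(K'))^2$ by the conductor--discriminant formula. So it suffices to apply (S) to $KK'$.
\end{proof}

\begin{lem}\label{lem:small}
If $K$ is not good and $D$ is sufficiently large, then $F$ has at least two primes $\q$ with $\log\Nm\q\le2(\log D)^{2/3}$.
\end{lem}

\begin{proof}
As $D$ is large, $L(s,\chi)$ has a real zero $\beta>1-D^{-1/200}$, which is a simple zero of $\zeta_K$ by (S). For $E=K$ and $|t|\le1$ we have $\log D\le\mathcal L_t\ll\log D$. Thus (DH) gives an absolute $c>0$ such that $\beta$ is the only zero of $\zeta_K$ with $|s-1|\le c$. Since $L(s,\chi)$ is entire, $\zeta_F$ has no zero in this disc.

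Let $0<u\le1$. It follows that all nontrivial zeros $\rho$ of $\zeta_F$ satisfy $|1+u-\rho|\gg1+|\operatorname{Im}\rho|$. We take the second logarithmic derivative of the Hadamard product of $\xi$ and use the standard estimate $\sum_\rho(1+|\operatorname{Im}\rho|)^{-2}\ll\log\Delta$. This yields
\[
R(u):=\sum_\p\sum_{j\ge1}\frac{j(\log\Nm\p)^2}{\Nm\p^{j(1+u)}}=\frac1{u^2}-\sum_\rho\frac1{(1+u-\rho)^2}+O(d)=\frac1{u^2}+O(\log D).
\]
For $u:=(\log D)^{-2/3}$, we get $R(u)\to\infty$ and $R(2u)/R(u)\to1/4$ as $D\to\infty$. Any single prime contributes $O(1)$ to $R(2u)$. So if at most one prime satisfied $\log\Nm\p\le2/u$, then we would have $R(2u)\le e^{-2}R(u)+O(1)$, a contradiction.
\end{proof}

\section{The transformation $\Psip$}\label{sec:psi}

In this section we will simplify the local structure of a lattice without enlarging $E(L)$. We use the version
\[
\Psip(L):=\{v\in L\mid Q(v)\in\p\nn(L)\}
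\]
of Watson's transformations \cite{Wa2} that is due to Chan--Icaza \cite{CI}. The argument follows the reductions of Chan--Oh \cite{CO} over $\Z$ and of Kala--Park \cite[Sections 4 and 5]{KP} for $1$-regular lattices.

\begin{defn}
An $\os$-lattice $L$ is {\it split at $\p$} if $L_\p=H\perp M$, where $H$ is a hyperbolic plane of norm $\nn(L_\p)$.
\end{defn}

\begin{prop}\label{prop:watson}
Every positive definite $\os$-lattice $L$ of rank $m\ge5$ has a sublattice $L'$ of rank $m$ that is split at all primes and satisfies $E(L')\subset E(L)$.
\end{prop}

\begin{proof}
Every hyperbolic plane of norm $\nn(L_\p)$ in $L_\p$ is an orthogonal summand, because $b(L_\p,L_\p)\subset\nn(L_\p)$. Assume that $L$ is not split at $\p$. By \eqref{eq:hensel}, each $v\in L_\p$ with $Q(v)\in\p\nn(L_\p)$ then satisfies $b(v,L_\p)\subset\p\nn(L_\p)$. Hence these vectors form a lattice containing $\p L_\p$. It follows that $\Psip(L)$ is a lattice with this localization at $\p$, and that it agrees with $L$ at all other primes.

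Let $N\in E(\Psip(L))$. Then $N$ is locally represented by $L$ and $\nn(N)\subset\p\nn(L)$. The image of any representation $N\to L$ would thus lie in $\Psip(L)$, and so $N\in E(L)$.

As $m\ge5$, there are isotropic vectors $v,w\in L_\p$ with $b(v,w)\ne0$. When we repeat the transformation, they remain in the localization at $\p$, whereas the order of the norm at $\p$ increases in each step. This order cannot exceed $\ord_\p b(v,w)$, so we eventually reach a lattice that is split at $\p$. Only finitely many primes need to be treated, since a unimodular lattice of rank at least $3$ at a non-dyadic prime is split.
\end{proof}

\section{Representations at a fixed prime}\label{sec:local}

In this section we will construct binary lattices whose representations give rise to automorphisms. We fix a prime $\p$ with a uniformizer $\pi$, write $\ord$ for $\ord_\p$, and consider an $\os_\p$-lattice of rank $m\ge5$ of the form
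\[
L=H\perp M,\qquad H=\os_\p e+\os_\p f,\qquad Q(xe+yf)=xy,\qquad\nn(M)=\p^k,\quad k\ge0.
\]
We call an integer $i\ge0$ {\it admissible} if $M$ contains no hyperbolic plane of norm $\p^h$ with $h<i$. In this case we put
\[
M_i:=\{z\in M\mid Q(z)\in\p^i\}\qquad\text{and}\qquad\Lambda_i:=\p^{\lceil i/2\rceil}H\perp M_i.
\]

\begin{lem}\label{lem:Lambda}
Let $i$ be admissible. Then $\Lambda_i$ is a lattice of rank $m$ with $\nn(\Lambda_i)\subset\p^i$, and $\tau_v\in O(\Lambda_i)$ for every $v\in L$ with $\ord Q(v)=0$.
\end{lem}

\begin{proof}
Put $j:=\lceil i/2\rceil$. By \eqref{eq:hensel} and admissibility, $b(M_i,M_i)\subset\p^i$. So $M_i$ is a module, $\nn(\Lambda_i)\subset\p^i$, and clearly $\p^jL\subset\Lambda_i\subset L$.

Suppose that $z\in M_i$ and $z'\in M$ are such that $s:=\ord b(z,z')$ satisfies $2s<i$. Then \eqref{eq:hensel} holds for the vectors $z,\pi^sz'$ with $h=2s$, which is impossible. Therefore $b(\Lambda_i,L)\subset\p^j$. For $x\in\Lambda_i$ we get $\tau_v(x)-x\in\p^jv\subset\Lambda_i$.
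\end{proof}

The following observation allows us to treat all primes and all lattices $M$ at once.

\begin{lem}\label{lem:pin}
Let $i$ be admissible and let $v,u\in L$ be orthogonal vectors with $\ord Q(v)=0$ and $Q(u)\in\p^i$. If their span $U$ over $F_\p$ satisfies $Q(U)\cap Q(M)\subset\p^i$, then $u\in\Lambda_i$.
\end{lem}

\begin{proof}
Since $\Lambda_0=L$, we may assume that $j:=\lceil i/2\rceil\ge1$. Let $x\colon L\to\os_\p$ be the coordinate at $e$ or at $f$. Choose $s,t\in\os_\p$, not both in $\p$, with $x(sv+tu)=0$. Then $Q$ vanishes on the component of $sv+tu$ in $H$, and so
\[
s^2Q(v)+t^2Q(u)=Q(sv+tu)\in Q(U)\cap Q(M)\subset\p^i.
\]
Hence $s\in\p^j$ and $t$ is a unit, which gives $x(u)=-st^{-1}x(v)\in\p^j$. Thus the component of $u$ in $H$ lies in $\p^jH$. As $Q(u)\in\p^i$, its component in $M$ then lies in $M_i$.
\end{proof}

Fix $c\in Q(M)$ with $\ord c=k$. For $\gamma\in F_\p^\times$ we put $W^+_\gamma:=\qf{c,c\gamma}$. If $F_\p(\sqrt{-\gamma})/F_\p$ is a ramified quadratic extension, then we also put $W_\gamma^-:=\qf{c',c'\gamma}$, where $(c'/c,-\gamma)_\p=-1$. For each of these binary spaces $W$, let
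\[
\ell(W):=\min\{\ord\alpha\mid\alpha\in Q(W)\cap Q(M)\}.
\]

\begin{lem}\label{lem:ell}
The following hold:
\begin{itemize}
\item[(1)] $\ell(W_\gamma^+)=k$.
\item[(2)] $\ell(W^\pm_\gamma)$ is finite and admissible.
\item[(3)] As $\gamma$ varies, $\ell(W_\gamma^-)$ takes at most $2$ values if $\p$ is non-dyadic, and at most $[F_\p:\mathbb Q_2]+2$ values if $\p$ is dyadic.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) and the admissibility of $k$ are clear.

(2) Let $W=W_\gamma^-$. Every space of dimension at least $5$ over $F_\p$ is isotropic, so $W$ and $F_\p M$ have a common nonzero value, and $\ell(W)$ is finite. As the extension is ramified, $W$ represents elements of all orders. So if $M$ contains a hyperbolic plane of norm $\p^h$, then $\ell(W)\le h$.

(3) Let $A_i$ be the subgroup of $F_\p^\times/F_\p^{\times2}$ generated by the elements $\alpha/c$ with $\alpha\in Q(M)$ and $\ord\alpha\le i$. Then $\ell=\ell(W_\gamma^-)$ is the least $i$ such that $(\cdot,-\gamma)_\p$ is nontrivial on $A_i$. In particular $A_{\ell-1}\subsetneq A_\ell$. Thus the number of possible $\ell$ is at most the dimension of $F_\p^\times/F_\p^{\times2}$ over $\mathbb F_2$, which is the stated bound.
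\end{proof}

\begin{defn}\label{def:control}
Let $N$ be a lattice on a binary space $W$ over $F_\p$ and let $\X$ be a set of lattices on $F_\p L$. We say that $N$ is {\it controlled by $\X$} if there is $u_N\in W$ with the following property: for every representation $\varphi\colon N\to L$, there is $\Lambda\in\X$ such that
\[
\iota_{\varphi(W)}\in O(\Lambda),\qquad\varphi(u_N)\in\Lambda,\qquad\text{and}\qquad Q(u_N)\os_\p=\nn(\Lambda).
\]
\end{defn}

\begin{prop}\label{prop:local}
Let $W=W^\pm_\gamma$, let $\ell:=\ell(W)$, and let $\nu\in\{0,1\}$ be the parity of $\ord\gamma$. Then there is a lattice $N$ on $W$ that is represented by $L$ and controlled by a set $\X(\nu,\ell)$, which depends on $W$ only through $\nu$ and $\ell$. Moreover:
\begin{itemize}
\item[(1)] If $\ell\equiv\nu\pmod2$, then $\#\X(\nu,\ell)=1$.
\item[(2)] If $k\ge1$ or $\nu=0$, then $\#\X(\nu,\ell)\le2$.
\item[(3)] In all cases, $\#\X(\nu,\ell)\le\Nm\p^m$.
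\item[(4)] If $\nu=\ell=0$, then $\X(\nu,\ell)=\{L\}$, $N$ is diagonal with unit coefficients, and $u_N\in N$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $z\in M$ with $Q(z)\in Q(W)$ and $\ord Q(z)=\ell$. Then $W\cong\qf{\alpha,Q(z)}$, where $\ord\alpha\in\{0,1\}$ is the parity of $\ell+\nu$. In each case we will take $N=\os_\p v\perp\os_\p u$ for an orthogonal basis $v,u$ of $W$. Given a representation $\varphi\colon N\to L$, we write $v':=\varphi(v)$ and $u':=\varphi(u)$, so that $\iota_{\varphi(W)}=\tau_{v'}\tau_{u'}$.

\smallskip
{\bf Case 1:} $\ord\alpha=0$. Take $Q(v)=\alpha$ and $Q(u)=Q(z)$. Then $v\mapsto\alpha e+f$, $u\mapsto z$ is a representation of $N$ by $L$. For an arbitrary $\varphi$, Lemma \ref{lem:pin} gives $u'\in\Lambda_\ell$. So $Q(u)$ generates $\nn(\Lambda_\ell)$ and $\tau_{u'}\in O(\Lambda_\ell)$. Also $\tau_{v'}\in O(\Lambda_\ell)$ by Lemma \ref{lem:Lambda}. We can thus take $\X(\nu,\ell):=\{\Lambda_\ell\}$ and $u_N:=u$. This proves (1) and (4).

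\smallskip
{\bf Case 2:} $\ord\alpha=1$ and $k\ge1$. Define $N$ as in Case 1; it is again represented by $L$. Now $Q(N)$ and $Q(M)$ lie in $\p$. Hence the form $xy$ vanishes on the image of $\varphi(N)$ in $H/\p H$, and this subspace is contained in one of the two coordinate axes. In other words, $\varphi(N)$ lies in one of the lattices
\[
(\p e+\os_\p f)\perp M\qquad\text{and}\qquad(\os_\p e+\p f)\perp M.
\]
After dividing $Q$ by $\pi$, each of them has the same form as $L$, and we are in Case 1 with $\ell-1$ in place of $\ell$. So $N$ is controlled by a set of two lattices, with $u_N:=u$.

\smallskip
{\bf Case 3:} $\ord\alpha=1$ and $k=0$. Then $\nu=1$, or else $\ell$ is odd and $W=W_\gamma^-$. Either way, $F_\p(\sqrt{-\gamma})/F_\p$ is ramified, and so $\ord Q$ is a translate of the normalized valuation of this field. Write $i=2j:=2\lfloor\ell/2\rfloor$. It follows that $W_i:=\{x\in W\mid Q(x)\in\p^i\}$ is a lattice, and that any two vectors whose values have orders $i$ and $i+1$ form its basis.

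Let $w\in W$ satisfy $Q(w)=Q(z)$. Then $W_i$ has a basis of the form $\pi^jv,w$ with $\ord Q(v)=0$. Indeed, if $\ell=i+1$, then any such $v$ works, and if $\ell=i$, then we take $\pi^jv:=w+w_1$ with $\ord Q(w_1)=i+1$. The lattice $\os_\p v+\os_\p w\supset W_i$ is represented by $L$ via
\[
v\mapsto Q(v)e+f,\qquad w\mapsto b(v,w)e+z.
\]
Choose $u\in W$ orthogonal to $v$ with $\ord Q(u)=i+\nu$. Then $u\in W_i$, and so $L$ represents $N$.

For an arbitrary $\varphi$, Lemmas \ref{lem:Lambda} and \ref{lem:pin} give $\tau_{v'}\in O(\Lambda_i)$ and $u'\in\Lambda_i$, because $i\le\ell$. If $\nu=0$, then we take $\X(\nu,\ell):=\{\Lambda_i\}$ and $u_N:=u$ as before. If $\nu=1$, then $b(\Lambda_i,u')Q(u)^{-1}\subset\p^{-1}$, so both $\tau_{v'}$ and $\tau_{u'}$ preserve
\[
\Lambda:=\Lambda_i+\p^{-1}u'.
\]
The norm of $\Lambda$ is $\p^{i-1}$ and is generated by $Q(\pi^{-1}u)$. We therefore take $u_N:=\pi^{-1}u$ and $\X(\nu,\ell):=\{\Lambda_i+\p^{-1}x\mid x\in\Lambda_i\}$. This set has at most $\#(\Lambda_i/\p\Lambda_i)=\Nm\p^m$ elements.
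\end{proof}

\section{Global results}\label{sec:global}

In this section we will glue the local lattices together, count the resulting classes, and prove Theorem \ref{thm:main}.

Let $L$ be a positive definite $\os$-lattice of rank $m\ge5$ that is split at all primes. For each $\p$ we fix a splitting $L_\p=H_\p\perp M_\p$ and define $k_\p\ge0$ by $\nn(M_\p)=\p^{k_\p}\nn(L_\p)$. Section \ref{sec:local} applies to $L_\p$ after dividing $Q$ by a generator of $\nn(L_\p)$. Scaling back, we obtain an element $c_\p$, binary spaces $W^\pm_{\gamma,\p}$, and sets $\X_\p(\nu,\ell)$. For almost all $\p$, we have $k_\p=0$ and $c_\p$ is a unit. We put
\[
P:=\{\p\mid k_\p\text{ is odd}\}.
\]

\begin{prop}\label{prop:count}
Let $T$ be a finite set of primes and let $\mathcal G\subset F^+/F^{\times2}$ be a set of ramified classes $\gamma$ with $T(\gamma)=T$. Then
\[
\sum_{\gamma\in\mathcal G}h^1(K_\gamma)\le2\,\#E(L)+14\,dm^4B(T),\qquad\text{where}\quad B(T):=2^{\#(P\setminus T)}\prod_{\q\in T\setminus P}\Nm\q^m.
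\]
\end{prop}

\begin{proof}
We will first attach a binary space to each $\gamma\in\mathcal G$. If $\prod_\p(c_\p,-\gamma)_\p=1$, then by \cite[71:19 and 71:19a]{O} there is $a\in F^+$ such that $W:=\qf{a,a\gamma}$ satisfies $W_\p\cong W^+_{\gamma,\p}$ for all $\p$. Otherwise we choose a prime $\p_0$ that ramifies in $K_\gamma$, and get such a space with $W^-_{\gamma,\p_0}$ in place of $W^+_{\gamma,\p_0}$. If $T\ne\emptyset$, then we use the same $\p_0\in T$ for all $\gamma$. If $T=\emptyset$, then $\p_0$ is dyadic.

Let $\X_\gamma$ be the set of lattices on $FL$ whose localization at each $\p$ lies in the set that Proposition \ref{prop:local} attaches to $W_\p$. For almost all $\p$, this set is $\{L_\p\}$. All $\gamma$ for which no $\p_0$ was needed have the same $\X_\gamma$, and $\#\X_\gamma\le B(T)$ by Lemma \ref{lem:ell}(1) and Proposition \ref{prop:local}. For the other $\gamma$, the set $\X_\gamma$ depends only on $\p_0$ and $\ell(W_{\p_0})$, for which there are at most $3d$ possibilities by Lemma \ref{lem:ell}(3). Here $\#\X_\gamma\le2B(T)$, since Proposition \ref{prop:local}(2) applies at $\p_0$ unless $\p_0\in T\setminus P$. Thus $\X:=\bigcup_\gamma\X_\gamma$ has at most $7dB(T)$ elements.

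Let $\mathcal Y$ be the set of isometry classes of the binary lattices $\Lambda\cap U$, where $\Lambda\in\X$ and $U\subset FL$ is a plane with $\iota_U\in O(\Lambda)$. The group $O(\Lambda)$ is finite, and involutions that are conjugate in it give isometric lattices. By Lemma \ref{lem:inv},
\begin{equation}\label{eq:Y}
\#\mathcal Y\le7dm^4B(T).
\end{equation}

Now fix $\gamma\in\mathcal G$ and identify $W$ with $K:=K_\gamma$. For each $\p$, take a lattice $N_\p$ on $W_\p$ and a vector $u_\p:=u_{N_\p}$ as in Proposition \ref{prop:local}. By part (4) of that proposition, almost all $N_\p$ are unimodular. After moving them by isometries of $W_\p$, we may therefore assume that the $N_\p$ are the localizations of a lattice $N$ on $W$ (see \cite[81:14 and 92:1]{O}). For almost all $\p$ we have $(\os_K)_\p u_\p=\os_KN_\p$ by Lemma \ref{lem:span}, so there is also a fractional ideal $J$ of $K$ with $J_\p=(\os_K)_\p u_\p$ for all $\p$.

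Let $\mf c$ run over representatives of $\mathcal C(K)$. The ideal $\mf c$ involves only primes that split in $K$, so $\mf c_\p$ has a generator $\varepsilon_\p$ with $\varepsilon_\p\bar\varepsilon_\p=1$, which we take to be $1$ for almost all $\p$. Let $N_{\mf c}$ be the lattice on $W$ with localizations $\varepsilon_\p N_\p$. It is locally represented by $L$, and $\os_KN_{\mf c}=\mf c\cdot\os_KN$. We distinguish two possibilities.

If $L$ does not represent $N_{\mf c}$, then we assign to $\mf c$ the class of $N_{\mf c}$ in $E(L)$.

Otherwise let $\varphi\colon N_{\mf c}\to L$ be a representation and put $U:=\varphi(W)$. We apply Definition \ref{def:control} to the representations $x\mapsto\varphi(\varepsilon_\p x)$ of the lattices $N_\p$. This gives $\Lambda\in\X_\gamma$ such that $\iota_U\in O(\Lambda)$ and, for all $\p$, the vector $\varphi(\varepsilon_\p u_\p)$ lies in $\Lambda_\p$ and its value generates $\nn(\Lambda_\p)$. By Lemma \ref{lem:span},
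\[
\os_K\cdot\varphi^{-1}(\Lambda\cap U)=\mf cJ.
\]
In this case we assign to $\mf c$ the class of $\Lambda\cap U$ in $\mathcal Y$.

The assigned element of the disjoint union of $E(L)$ and $\mathcal Y$ determines $\gamma$, which is the determinant of its space. It also determines the isometry class of $\mf c\cdot\os_KN$ or of $\mf cJ$, respectively. By the description of the isometries of $W$, this leaves at most two possibilities for the class of $\mf c$ in $\mathcal C(K)$. Hence $\sum_\gamma h^1(K_\gamma)\le2(\#E(L)+\#\mathcal Y)$, and we conclude by \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Assume that $\log\Delta\ge Cm^3$, where $C$ is sufficiently large. By Proposition \ref{prop:watson}, we may assume that $L$ is split at all primes.

We will first choose $T$ so that the factor $B(T)$ is compensated by the number of available classes $\gamma$. Put $g:=\#G(\emptyset)$, which is a power of $2$. We view $\gamma\mapsto T(\gamma)$ as a linear map $G(P)\to\mathbb F_2^P$, whose kernel is $G(\emptyset)$. If its image has dimension $r$, then $2^rg\ge2^{\#P}$ by Lemma \ref{lem:selmer}(1). The image projects bijectively onto some $r$ coordinates, and so it contains a set $T\subset P$ with $\#T\ge r$. Then exactly $g$ classes $\gamma$ satisfy $T(\gamma)=T$, and
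\[
B(T)\le2^{\#P-r}\le g.
\]
By Lemma \ref{lem:selmer}(2), at least $g/2$ of these classes are ramified.

Put $Z:=\Delta\prod_{\p\in T}\Nm\p$. If $T(\gamma)=T$, then $Z\le D(K_\gamma)\le4^dZ$. As $d\ll\log Z$ and $Z$ is large, Lemma \ref{lem:landau} shows that
\begin{equation}\label{eq:one}
\text{at most one field $K_\gamma$ with $Z^{1/2}\le D(K_\gamma)\le4^dZ^2$ is not good.}
\end{equation}
Let $\mathcal G$ be the set of ramified classes $\gamma$ such that $T(\gamma)=T$ and $K_\gamma$ is good.

\smallskip
{\bf Case 1:} $\#\mathcal G\ge g/4$. By \eqref{eq:good} and Proposition \ref{prop:count}, we have $gZ^{9/200}\ll\#E(L)+dm^4g$. Hence
\begin{equation}\label{eq:case1}
Z^{9/200}\ll\#E(L)+dm^4.
\end{equation}

{\bf Case 2:} $\#\mathcal G<g/4$. Then there is $\gamma_0$ with $T(\gamma_0)=T$ such that $K_{\gamma_0}$ is not good. Moreover $g\le2$, because $\#\mathcal G\ge g/2-1$ by \eqref{eq:one}. Lemma \ref{lem:small} gives distinct primes $\q_1,\q_2$ such that $q:=\Nm(\q_1\q_2)$ satisfies
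\[
\log q\ll(\log Z)^{2/3}.
\]
By Lemma \ref{lem:selmer}, the coset $\gamma_0G(\{\q_1,\q_2\})$ has at least $4$ elements, and at most one of them is not ramified. Choose a ramified class $\gamma\ne\gamma_0$ in it. The sets $T(\gamma)$ and $T$ differ at most in $\q_1$ and $\q_2$, so
\[
Z/q\le D(K_\gamma)\le4^dZq\qquad\text{and}\qquad B(T(\gamma))\le4q^mB(T)\le8q^m.
\]
In particular, $K_\gamma$ is good by \eqref{eq:one}. We now use \eqref{eq:good} and Proposition \ref{prop:count} for the set $\{\gamma\}$, and get
\[
Z^{9/200}\ll q^{m+1}\big(\#E(L)+dm^4\big).
\]
Since $m\le(C^{-1}\log Z)^{1/3}$, we have $(m+1)\log q\ll C^{-1/3}\log Z$. Thus $q^{m+1}\le Z^{1/400}$ if $C$ is large enough.

\smallskip
In both cases we obtained $\Delta^{17/400}\le Z^{17/400}\ll\#E(L)+dm^4$, with an implied constant that does not depend on $C$. As $dm^4\ll(\log\Delta)^3$ and $17/400>1/25$, it follows that $\#E(L)\ge\Delta^{1/25}$ once $C$ is large enough.
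\end{proof}

\section{Application to $n$-regular and $n$-universal lattices}\label{sec:app}

In this section we will derive the remaining results from Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem $\ref{thm:finite}$]
Let $L$ be $n$-regular of rank $m$ and let $N$ be a positive definite binary lattice that is locally represented by $L$. By \cite[102:5]{O}, we may assume that $N$ is contained in a lattice $L'$ from the genus of $L$. Choose a lattice $N'$ of rank $n$ with $N\subset N'\subset L'$. Then $L$ represents $N'$ locally, hence globally, and so it represents $N$. Therefore $E(L)=\emptyset$, and Theorem \ref{thm:main} gives $\Delta<\exp(Cm^3)$. By the Hermite--Minkowski theorem, only finitely many number fields satisfy this bound.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:universal}$]
Integrality is a local condition, both in the classical sense $b(L,L)\subset2\os$ and in the sense $Q(L)\subset\os$. With either convention, a $2$-universal lattice is thus $2$-regular. It remains $2$-universal when we add orthogonal summands $\qf1$. So Theorem \ref{thm:finite} applies in rank $\max(m,5)$.
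\end{proof}

Recall that a set $\mathcal S$ of positive definite integral binary lattices is a {\it $2$-universal criterion set} if every positive definite integral lattice that represents all members of $\mathcal S$ is $2$-universal. The next statement was proved in \cite[Theorem 1.5]{PVYY} for fields of bounded degree.

\begin{coro}
For every $s$, only finitely many totally real number fields have a $2$-universal criterion set with at most $s$ elements.
\end{coro}

\begin{proof}
The orthogonal sum of the members of such a set is $2$-universal and has rank at most $2s$.
\end{proof}

The bound $\exp(Cm^3)$ comes only from Case 2 in the proof of Theorem \ref{thm:main}. When this case cannot occur, the bound becomes polynomial.

\begin{coro}\label{cor:poly}
Let $F$ admit a positive definite $n$-regular lattice of rank $m\ge5$, where $2\le n\le m$. Then $\Delta\ll m^{100}$, provided that the narrow class group of $F$ has $2$-rank at least $2$ or that the generalized Riemann hypothesis holds.
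\end{coro}

\begin{proof}
We may assume that $\Delta$ is sufficiently large, which is all that was used to derive \eqref{eq:case1}. Under the first assumption we have $g\ge4$, and under the second one every $K_\gamma$ is good. So we are in Case 1, and \eqref{eq:case1} with $E(L)=\emptyset$ gives $\Delta^{9/200}\ll m^4\log\Delta$.
\end{proof}

Let us close with two comments on the hypotheses. The condition $\boldsymbol{n\ge2}$ in Theorem \ref{thm:finite} is necessary for every $m\ge8$, because universal lattices are $1$-regular and those of rank $8$ exist over infinitely many fields \cite{Kim}.

\medskip

The assumption of \textbf{rank at least $5$} entered twice. In Proposition \ref{prop:watson}, it guaranteed that all localizations are isotropic. In Lemma \ref{lem:ell}(2), it provided the space $W_\gamma^-$ with a value in common with $M$, which we needed in order to satisfy Hilbert reciprocity. Both properties can fail in rank $4$, and we have not proved that $2$-regular quaternary lattices exist over only finitely many totally real fields.

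\end{document}
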